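\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\re}{\operatorname{Re}}

\title{On degree fluctuations, independent sets and cuts\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random $d$-regular graph and the Erd\H{o}s--R\'enyi graph of average degree $d$ both have a limiting independence ratio, and the two limits agree to leading order as $d\to\infty$. We show that the regular graph has the strictly smaller ratio, for every $d$. More generally, the independence ratio and the hard-core free energy of a random graph with prescribed degrees are increasing in the convex order of the degree distribution. For a given mean degree they are therefore minimized by the regular graph, and maximized among ultra log-concave degree distributions by the Poisson law. For the maximum cut the comparison is reversed: for all large $d$, the regular graph is ahead by at least $c/\sqrt d$ edges per vertex. Neither proof needs a formula for the limits at fixed degree.
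\end{abstract}

\noindent{\bf Keywords:} independence ratio, hard-core model, maximum cut, configuration model, convex order.

\section{Introduction}

The two standard models of a sparse random graph with average degree $d$ are the Erd\H{o}s--R\'enyi graph $G(n,d/n)$, whose degrees are asymptotically Poisson, and the uniformly random $d$-regular graph. Bayati, Gamarnik and Tetali \cite{BGT} proved that in each model the independence number, divided by $n$, converges to a constant. Call the constants $\alpha_\ER(d)$ and $\alpha_\reg(d)$. By the theorems of Frieze \cite{Frieze} and of Frieze and {\L}uczak \cite{FrLu},
\[
\alpha_\ER(d)\sim\alpha_\reg(d)\sim\frac{2\log d}{d},\qquad d\to\infty .
\]
The maximum cut behaves similarly. Its size per vertex converges \cite{BGT} to constants $\MC_\ER(d)$ and $\MC_\reg(d)$, and Dembo, Montanari and Sen \cite{DMS} showed that both are equal to
\begin{equation}\label{eq:DMS}
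\frac d4+\frac{\mathsf P_*}{2}\sqrt d+o(\sqrt d),
\end{equation}
where $\mathsf P_*\approx0.7632$ is the Parisi constant.

These results leave open which model has the larger optimum, and, more generally, how the optimum responds when the degrees are spread out while their mean is held fixed. The obstacle is that the constants are hard to evaluate. Ding, Sly and Sun \cite{DSS} determined $\alpha_\reg(d)$ for very large $d$, and bounds for particular degrees can be found in \cite{Harangi,GH}. At small degrees full replica symmetry breaking is expected. Wu, Wang and Zuo \cite{WWZ} compared numerical experiments on $G(n,d/n)$ with the cavity prediction for regular graphs, and inferred that $\alpha_\ER(d)>\alpha_\reg(d)$ for $20\le d\le60$.

To state the general problem we need two definitions. Graphs may have loops and multiple edges, and a vertex with a loop belongs to no independent set.

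\begin{definition}
For a graph $G$ and $0<\lambda<\infty$, let
\[
f_\lambda(G)=\log\sum_{I\ \mathrm{independent}}\lambda^{|I|},
\]
and let $f_\infty(G)$ be the independence number of $G$. For a law $\mu$ on $\Z_+=\{0,1,\dots\}$ with finite mean, form $G_n(\mu)$ by giving $n$ vertices independent numbers of half-edges with law $\mu$, and matching the half-edges uniformly at random. One is left over if the total is odd. Put
\[
\Psi_\lambda(\mu)=\lim_{n\to\infty}\frac1n\,\E f_\lambda(G_n(\mu)),\qquad 0<\lambda\le\infty .
\]
\end{definition}

The limit exists by Theorem~1 of Salez \cite{Salez}. That theorem covers every graph parameter $f$ which is additive over disjoint unions and whose increments $f(G+ij)-f(G)$ are uniformly bounded and form a conditionally negative semidefinite matrix. The independence number and the maximum cut are examples. So is $f_\lambda$: if $I$ is an independent set drawn with probability proportional to $\lambda^{|I|}$, the increments are $-\sum_{m\ge1}\Pr(i,j\in I)^m/m$, and Schur's product theorem applies. Salez also shows that the random regular graph and $G(n,d/n)$ have the limits corresponding to $\mu=\delta_d$ and $\mu=\Po(d)$. Thus $\alpha_\reg(d)=\Psi_\infty(\delta_d)$ and $\alpha_\ER(d)=\Psi_\infty(\Po(d))$, while $\Psi_1$ is the entropy per vertex of a uniformly chosen independent set.

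\begin{definition}
Let $\mu,\nu$ be laws on $\Z_+$ with the same finite mean. Then $\nu$ precedes $\mu$ in the \emph{convex order}, written $\nu\cx\mu$, if
\begin{equation}\label{eq:gamma}
\gamma(r):=\sum_k\big(\mu(k)-\nu(k)\big)(k-r)_+\ \ge0\qquad\mbox{for all integers } r\ge1 .
\end{equation}
\end{definition}

Classical lower bounds on the independence number, such as Shearer's \cite{Shearer}, are sums of convex functions of the degrees, and so increase in this order. For the limit itself, the closest earlier result we know is Salez's theorem \cite{Salez} that $\Psi_\lambda$ is concave in $\mu$. It gives $\Psi_\infty(\mu)\ge\sum_k\mu(k)\alpha_\reg(k)$, which would identify the regular graph as the minimizer if $\alpha_\reg$ were convex. However, $\alpha_\reg$ is not convex, since $\alpha_\reg(1)=\alpha_\reg(2)=1/2>\alpha_\reg(3)$ by \cite{Bollobas}.

Our main result, proved in Section~\ref{sec:ind}, holds for all degree distributions and all values of $\lambda$.

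\begin{theorem}\label{thm:main}
Let $\nu\cx\mu$ be laws on $\Z_+$ with mean $d\in(0,\infty)$. Then
\[
\Psi_\lambda(\nu)\le\Psi_\lambda(\mu)\qquad\mbox{for all }0<\lambda\le\infty .
\]
If $\mu\ne\nu$, the inequality is strict for every $\lambda<\infty$, and it is strict for $\lambda=\infty$ provided that $\mu(1)+\nu(1)>0$.
\end{theorem}

\begin{corollary}\label{cor:main}
For every integer $d\ge1$,
\[
\alpha_\ER(d)\ \ge\ \alpha_\reg(d)+\tfrac13e^{-3d}.
\]
\end{corollary}

The explicit gap is certainly far from sharp. Combined with the criteria in Section~\ref{sec:cx}, the theorem also gives the following extremal statements. A law $\nu$ is called \emph{ultra log-concave} if its support is an interval and $k!\,\nu(k)$ is log-concave.

\begin{example}\label{ex:main}
Fix $d>0$ and $0<\lambda\le\infty$.
\begin{enumerate}
\item Among all laws with mean $d$, the one supported on $\{\lfloor d\rfloor,\lceil d\rceil\}$ minimizes $\Psi_\lambda$. In particular, for integer $d$,
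\[
\alpha_\reg(d)=\min\big\{\Psi_\infty(\mu):\ \mu\mbox{ has mean }d\big\}.
\]
\item Among ultra log-concave laws with mean $d$, the unique maximizer of $\Psi_\lambda$ is $\Po(d)$. The Poisson law is known to maximize Shannon entropy in this class \cite{Johnson}. Taking $\lambda=1$, we see that it also maximizes the entropy of independent sets.
\item Among mixed Poisson laws with mean $d$, which are the degree laws of rank-one inhomogeneous random graphs, the unique minimizer of $\Psi_\lambda$ is $\Po(d)$.
\end{enumerate}
\end{example}

Our second result, proved in Section~\ref{sec:cut}, shows that Poisson fluctuations have the opposite effect on cuts. The effect lies well inside the error term of (\ref{eq:DMS}).

\begin{theorem}\label{thm:cut}
For every integer $d\ge5$ we have $\MC_\reg(d)\ge\MC_\ER(d)-1/d$. Moreover, there are constants $c>0$ and $d_0$ such that
\[
\MC_\reg(d)\ \ge\ \MC_\ER(d)+\frac{c}{\sqrt d}\qquad\mbox{for all integers }d\ge d_0 .
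\]
\end{theorem}

Both proofs study the effect of adding one vertex, as in the cavity scheme of Aizenman, Sims and Starr \cite{ASS}. Both also add a vanishing density of auxiliary vertices, so that a few more cannot be detected. This is a form of the stochastic stability of Aizenman and Contucci \cite{AC}. The main observation for independent sets is that the costs of deleting the neighbours of a new vertex, one after another, then form a stationary sequence. Stationarity is enough to make the contribution of the vertex a convex function of its degree.

Unlike Corollary~\ref{cor:main}, Theorem~\ref{thm:cut} does not decide the comparison for small $d$. This case is stated as a conjecture at the end of Section~\ref{sec:cx}.

\section{Monotonicity Property of the Independence Ratio}\label{sec:ind}

In this section we prove Theorem~\ref{thm:main} by differentiating along the segment from $\nu$ to $\mu$.

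We start with two general facts, which are used again in Section~\ref{sec:cut}. Consider a countable set of vertex types, where a vertex of type $\tau$ carries $|\tau|$ half-edges. For a finitely supported vector $N$ of counts, let $G(N)$ be the graph obtained by matching the half-edges uniformly at random, with at most one left over. Let $f$ be a parameter which changes by at most $\kappa$ when an edge or an isolated vertex is inserted. Write $F(N)$ for the mean of $f(G(N))$ given $N$, and $e_\tau$ for the unit vector of type $\tau$.

\begin{itemize}
\item[$(i)$] A new half-edge can be incorporated by changing at most two edges. If there is a leftover half-edge, match the new one to it. Otherwise choose one of all the half-edges uniformly to be left over and, if it is an old one, let the new one take its place. Hence
\begin{equation}\label{eq:lip}
|F(N+e_\tau)-F(N)|\le\kappa(1+2|\tau|).
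\end{equation}
\item[$(ii)$] Let $N$ have independent Poisson coordinates whose means depend on $n$, and put
\[
A_n(\tau)=\E\big[F(N+e_\tau)-F(N)\big].
\]
If $v$ is a fixed vector of counts, supported on types whose means tend to infinity, then the total variation distance between $N$ and $N+v$ tends to zero. Adding the vertices one at a time and using (\ref{eq:lip}), we obtain
\begin{equation}\label{eq:add}
\E\big[F(N+v)-F(N)\big]=\sum_\tau v_\tau A_n(\tau)+o(1).
\end{equation}
\end{itemize}

Now fix $\lambda\in(0,\infty]$ and write $f=f_\lambda$. Define the convex function
\[
\varphi(s)=\begin{cases}\log(1+\lambda e^{-s}),&\lambda<\infty,\\ (1-s)_+,&\lambda=\infty,\end{cases}
\]
and let $\kappa=\varphi(0)$. Deleting a vertex or inserting an edge lowers $f$ by an amount in $[0,\kappa]$. If $v$ has no loop and $\partial v$ is its set of neighbours, then splitting the independent sets according to whether they contain $v$ gives
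\begin{equation}\label{eq:rec}
f(G)=f(G-v)+\varphi\big(f(G-v)-f(G-v-\partial v)\big).
\end{equation}

\begin{definition}
The types in this section are \emph{ordinary} vertices with $k$ half-edges, $k\ge0$, and two kinds of \emph{terminal} with one half-edge each, called \emph{idle} $(\circ)$ and \emph{blocking} $(\bullet)$. To evaluate $f$ on a graph with terminals, first delete all terminals and all neighbours of blocking terminals.

For $t\in[0,1]$ let $\mu_t=(1-t)\nu+t\mu$. Let $N$ have independent coordinates with
\[
N_k\sim\Po(n\mu_t(k)),\qquad N_\circ,\,N_\bullet\sim\Po(\sqrt n).
\]
\end{definition}

The extended parameter still changes by at most $\kappa$ when an edge or an isolated vertex is inserted, so $(i)$ and $(ii)$ apply. We keep $t$ fixed for the moment.

Add $k$ marked idle terminals to $N$, and form $G(N+ke_\circ)$. Keeping the matching fixed, switch the marked terminals from idle to blocking, one after another. Let $X_j^{(k)}\in[0,\kappa]$ be the decrease in $f$ at the $j$th switch, and set
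\[
g_n(k)=\E\,\varphi\big(X^{(k)}_1+\dots+X^{(k)}_k\big)\in[0,\kappa].
\]
Up to a linear term, this is the value of a vertex of degree $k$.

\begin{lemma}\label{lem:vertex}
For each fixed $k\ge0$, we have $A_n(k)=kA_n(\circ)+g_n(k)+o(1)$.
\end{lemma}

\begin{proof}
Glue the $k$ marked idle terminals into one ordinary vertex $v$. The result has the law of $G(N+e_k)$, and the gluing raises $f$ by an amount in $[0,\kappa]$. There are about $dn$ ordinary half-edges and about $2\sqrt n$ terminals. So, with probability $1-o(1)$, every marked half-edge is matched to an ordinary one. On this event $v$ has no loop and is not blocked, and by (\ref{eq:rec}) the gluing raises $f$ by exactly $\varphi(X_1^{(k)}+\dots+X_k^{(k)})$. Therefore
\[
\E F(N+e_k)=\E F(N+ke_\circ)+g_n(k)+o(1),
\]
and (\ref{eq:add}) completes the proof.
\end{proof}

Let $\hat\mu_t(k)=k\mu_t(k)/d$ be the size-biased degree law, and let $a_t=\hat\mu_t(1)$. For $r\ge1$ define the nonnegative numbers
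\[
b_r(t)=\begin{cases}
\displaystyle\Big(\min_{0\le s\le(r+1)\kappa}\varphi''(s)\Big)\Big(\sum_k\hat\mu_t(k)\frac{\lambda}{(1+\lambda)^{k}}\Big)^2,&\lambda<\infty,\\[3mm]
a_t^2\,\big(a_t(1-a_t)\big)^{r-1},&\lambda=\infty,
\end{cases}
\]
with $0^0=1$. Write $\Delta^2g(r)=g(r+1)-2g(r)+g(r-1)$. The next result is the central step.

\begin{proposition}\label{prop:convex}
For each $r\ge1$, we have $\liminf_{n\to\infty}\Delta^2g_n(r)\ge b_r(t)$.
\end{proposition}

\begin{proof}
Use $r+1$ marked terminals, and abbreviate $X_j=X_j^{(r+1)}$. Consider a block $X_{i+1},\dots,X_{i+k}$ of consecutive costs. While these $k$ switches are made, the first $i$ marked terminals stay blocking and the last $r+1-i-k$ stay idle. The block therefore has exactly the law that $(X_1^{(k)},\dots,X_k^{(k)})$ has when $N$ is replaced by
\[
N+i\,e_\bullet+(r+1-i-k)\,e_\circ .
\]
By $(ii)$, this replacement changes the law by $o(1)$ in total variation. Hence, whatever the position $i$ of the block,
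\[
\E\,\varphi(X_{i+1}+\dots+X_{i+k})=g_n(k)+o(1).
\]
Put $Y=X_2+\dots+X_r$, which is zero if $r=1$. Applying the last display to four blocks gives $\Delta^2g_n(r)=\E D+o(1)$, where
\[
D=\varphi(X_1+Y+X_{r+1})-\varphi(X_1+Y)-\varphi(Y+X_{r+1})+\varphi(Y).
\]
Since $\varphi$ is convex and $X_1,X_{r+1}\ge0$, we always have $D\ge0$.

To bound $\E D$ from below, expose the partners $w_1,\dots,w_{r+1}$ of the marked terminals, and then the neighbours of these partners. A uniformly chosen half-edge belongs to an ordinary vertex of degree $k$ with probability $\hat\mu_t(k)+o(1)$, so the number of half-edges exposed is tight. Consequently, with probability $1-o(1)$, all the vertices reached are ordinary and none is reached twice. Their degrees are asymptotically independent with law $\hat\mu_t$. We work on this event.

Suppose first that $\lambda<\infty$. Just before the $j$th switch, $w_j$ is still present. If its degree is $k$, it has at most $k-1$ ordinary neighbours, and deleting these together with $w_j$ lowers $f$ by at most $k\kappa$. So the probability $p$ that $w_j$ belongs to the random independent set is at least $\lambda(1+\lambda)^{-k}$, and $X_j=-\log(1-p)\ge p$. The claim now follows from
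\[
D\ge X_1X_{r+1}\min_{0\le s\le(r+1)\kappa}\varphi''(s).
\]

Suppose next that $\lambda=\infty$. If $w_j$ has degree one, it is isolated once the terminals are deleted, so $X_j=1$. If $w_j$ has an ordinary neighbour of degree one, that neighbour can replace $w_j$ in any independent set, so $X_j=0$. These events have limiting probabilities $a_t$ and at least $(1-a_t)a_t$, respectively. Thus $(X_1,\dots,X_{r+1})=(1,0,\dots,0,1)$ with probability at least $b_r(t)-o(1)$, and for this pattern $D=1$.
\end{proof}

When $\lambda=\infty$, the number $g_n(k)$ is the probability of a run of $k$ zeros in an asymptotically stationary binary sequence. In that case the identity $\Delta^2g_n(r)=\E D+o(1)$ is the calculation behind Kac's formula for return times \cite{Kac}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_n(t)=\E F(N)/n$. By (\ref{eq:lip}), removing the terminals and making the number of ordinary vertices exactly $n$ changes $\E F(N)$ by $O(\sqrt n)$. Hence $E_n(0)\to\Psi_\lambda(\nu)$ and $E_n(1)\to\Psi_\lambda(\mu)$.

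The ordinary vertices can be generated as a $\Po(nt)$ number with degree law $\mu$, together with an independent $\Po(n(1-t))$ number with degree law $\nu$. Differentiating in the two Poisson means gives
\[
E_n'(t)=\sum_k\big(\mu(k)-\nu(k)\big)A_n(k),
\]
and $|E_n'(t)|\le2\kappa(1+2d)$ by (\ref{eq:lip}).

Fix $t$. Take a subsequence which attains $\liminf_nE_n'(t)$, and along which $A_n(\circ)$ converges and $g_n$ converges pointwise to a function $g$. By Lemma~\ref{lem:vertex} and dominated convergence,
\[
\liminf_nE_n'(t)=\sum_k\big(\mu(k)-\nu(k)\big)g(k).
\]
The linear term has cancelled because $\mu$ and $\nu$ have the same mean. Now
\[
g(k)=g(0)+k\big(g(1)-g(0)\big)+\sum_{r\ge1}(k-r)_+\,\Delta^2g(r),
\]
and $\Delta^2g(r)\ge b_r(t)\ge0$ by Proposition~\ref{prop:convex}. Summing against $\mu$ and $\nu$ separately, Tonelli's theorem and (\ref{eq:gamma}) give
\[
\liminf_nE_n'(t)=\sum_{r\ge1}\gamma(r)\,\Delta^2g(r)\ge\sum_{r\ge1}\gamma(r)\,b_r(t).
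\]
Integrating over $t$ with Fatou's lemma, we conclude that
\begin{equation}\label{eq:gap}
\Psi_\lambda(\mu)-\Psi_\lambda(\nu)\ \ge\ \sum_{r\ge1}\gamma(r)\int_0^1b_r(t)\,dt\ \ge\ 0 .
\end{equation}

If $\mu\neq\nu$, then $\gamma(r)>0$ for some $r$. For $\lambda<\infty$ every $b_r(t)$ is positive. For $\lambda=\infty$ and $0<t<1$, the assumption $\mu(1)+\nu(1)>0$ gives $a_t>0$. Also $a_t<1$, since otherwise both laws would be supported on $\{0,1\}$ and would coincide. So $b_r(t)>0$ in this case too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $\nu=\delta_d$ and $\mu=\Po(d)$, so that $\nu\cx\mu$ by Jensen's inequality. Here $\gamma(1)=\mu(0)-\nu(0)=e^{-d}$ and $b_1(t)=a_t^2\ge t^2e^{-2d}$. Keep only the term $r=1$ in (\ref{eq:gap}).
\end{proof}

\section{Comparison of the Maximum Cuts}\label{sec:cut}

For cuts, the value of a vertex may oscillate with the parity of its degree. We therefore replace the convexity argument by an integral representation, in which the oscillation can be controlled. Throughout the section, $d\ge5$ is an integer.

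We allow edges to carry signs. Given spins $\sigma_i\in\{\pm1\}$, an edge $ij$ of sign $s$ is \emph{violated} if $s\sigma_i\sigma_j=1$. Let $u(G)$ be the least number of violated edges. If all signs are positive, $u(G)$ is the number of edges outside a maximum cut. The limits of $u/n$ in the two models are therefore
\[
u_\reg(d)=\frac d2-\MC_\reg(d),\qquad u_\ER(t)=\frac t2-\MC_\ER(t).
\]

\begin{definition}
A vertex of type $(a,b)\in\Z_+^2$ has $a$ positive and $b$ negative half-edges, and the sign of an edge is the product of the signs of its halves. Let $N$ have independent Poisson coordinates, where $N_{(a,b)}$ has mean $4^{-a-b}\sqrt n$, increased by $n$ when $(a,b)=(d,0)$. Define $F$ and $A_n$ as in Section~\ref{sec:ind}, with $f=u$.
\end{definition}

All the means tend to infinity, so (\ref{eq:add}) holds for every fixed $v$. By (\ref{eq:lip}), $\E F(N)/n\to u_\reg(d)$. By (\ref{eq:lip}) and (\ref{eq:add}), increasing $n$ by one changes $\E F(N)$ by $A_n(d,0)+o(1)$. Hence $\limsup_nA_n(d,0)\ge u_\reg(d)$. We fix a subsequence along which every $A_n(a,b)$ converges, to $A(a,b)$ say, and $A(d,0)\ge u_\reg(d)$. All limits in $n$ are taken along this subsequence.

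The edge at a leaf can always be satisfied, so $A(1,0)=A(0,1)=:\ell$. Put
\[
U(a,b)=A(a,b)-(a+b)\ell .
\]
By (\ref{eq:add}), this is the limiting mean cost of gluing $a$ positive and $b$ negative leaves into one vertex. Thus $0\le U(a,b)\le a+b$, and $U(a,b)=0$ when $a+b\le1$. Reversing the spin of the vertex shows that $U(a,b)=U(b,a)$.

\begin{lemma}\label{lem:cavity}
We have $u_\reg(d)\le U(d,0)-\frac d2U(1,1)$. Moreover,
\begin{equation}\label{eq:fixed}
U(d,0)-U(d-1,0)=U(1,1),\qquad U(d-1,1)-U(d-1,0)=U(2,0).
\end{equation}
\end{lemma}

\begin{proof}
Outside an event of probability $o(1)$, adding two half-edges to $G(N)$ amounts to breaking a uniformly chosen edge and attaching them to its two halves. If they form a vertex of type $(1,1)$, then $u$ is unchanged. So $A(1,1)=0$, that is, $U(1,1)=-2\ell$, and the first claim follows from $A(d,0)\ge u_\reg(d)$.

If instead the two half-edges belong to two leaves, the effect on $u$ is that of deleting the chosen edge. If they form a vertex of type $(2,0)$, the effect is that of reversing its sign. Now all but a fraction $o(1)$ of the half-edges belong to vertices of type $(d,0)$. By symmetry and $(ii)$, the same two operations have the same limiting costs when performed at one half-edge of an added vertex of type $(d,0)$. Hence
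\[
A(d-1,0)+\ell-A(d,0)=2\ell,\qquad A(d-1,1)-A(d,0)=A(2,0).
\]
Since $2\ell=-U(1,1)$, these identities are equivalent to (\ref{eq:fixed}).
\end{proof}

Define a linear functional on polynomials in $z$ and $\bar z$ by $\Lambda(z^a\bar z^b)=U(a,b)$. It vanishes on affine polynomials. We use the real coordinates given by
\[
z=1-x+iy,
\]
and write $Tp$ for the first-order Taylor polynomial of $p$ at $z=1$.

The next lemma is a L\'evy--Khinchin formula of the kind studied in \cite{BCR}. Its proof begins with the equivalence-relation argument of \cite{BGT}, applied here to the gluing of two vertices. A related convexity property of a single Ising spin is used for Gaussian models in \cite{CIM}.

\begin{lemma}\label{lem:rep}
There is a positive measure $\rho$ on $\{|z|\le1\}\setminus\{1\}$, with $\int|z-1|^2\,d\rho<\infty$, such that $\Lambda(p)=\int(p-Tp)\,d\rho$ for every polynomial $p$.
\end{lemma}

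\begin{proof}
Let $J$ be the ideal of polynomials vanishing at $z=1$. It is spanned by the polynomials $p_{(a,b)}=z^a\bar z^b-1$. We first show that the form $\langle p,p'\rangle=\Lambda(p\,\overline{p'})$ is positive semidefinite on $J$.

Fix finitely many types, of degree at most $B$, and add $M$ marked vertices of each type to $N$. For distinct marked vertices $v,v'$, let $K(v,v')\in\{0,\dots,B\}$ be the increase in $u$ caused by the constraint $\sigma_v=-\sigma_{v'}$, and put $K(v,v)=B$. For $0\le j<B$, we have $K(v,v')>j$ exactly when $\sigma_v=\sigma_{v'}$ in every configuration with at most $u+j$ violated edges. This is an equivalence relation, so its indicator matrix is positive semidefinite. Summing over $j$ shows that $K$ is positive semidefinite.

Let distinct $v,v'$ have types $\tau=(a,b)$ and $\tau'=(a',b')$. The constraint amounts to reversing the half-edges at $v'$ and gluing $v'$ to $v$. By (\ref{eq:add}),
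\[
\E K(v,v')\to U(a+b',b+a')-U(a,b)-U(a',b')=\langle p_\tau,p_{\tau'}\rangle .
\]
Apply $K$ to the vector equal to $c_\tau/M$ on the marked vertices of type $\tau$, take expectations, and let $n\to\infty$ and then $M\to\infty$. The diagonal contributes $O(1/M)$, so $\sum_{\tau,\tau'}c_\tau\overline{c_{\tau'}}\langle p_\tau,p_{\tau'}\rangle\ge0$, as required.

For $p\in J$, the numbers $m_j=\|z^jp\|^2=\Lambda(|z|^{2j}|p|^2)$ are $O(j)$. Since $m_j=\langle z^j\bar zp,\,z^{j-1}p\rangle$, the Cauchy--Schwarz inequality gives $m_j^2\le m_{j-1}m_{j+1}$. Together these facts force $m_1\le m_0$. Multiplication by $z$ therefore extends to a contraction of the Hilbert space obtained from $J$. Its adjoint is multiplication by $\bar z$, so it is normal. By the spectral theorem, each $p\in J$ has a finite positive measure $\rho_p$ on the closed unit disc such that $\Lambda(h|p|^2)=\int h\,d\rho_p$ for all polynomials $h$.

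We have $j^2\rho_{z-1}(\{1\})\le\|z^j-1\|^2=O(j)$, so $\rho_{z-1}=\rho_{\bar z-1}$ has no atom at $1$. As $z-1$ and $\bar z-1$ generate $J$, the spectral projection at $1$ vanishes, and no $\rho_p$ has an atom there. Set $\rho=|z-1|^{-2}\rho_{z-1}$. The measures $|z-1|^2\rho_p$ and $|p|^2\rho_{z-1}$ have the same moments, so $\rho_p=|p|^2\rho$. By polarization, $\Lambda(p\,\overline{p'})=\int p\,\overline{p'}\,d\rho$ for $p,p'\in J$. Finally, for any polynomial $p$, the remainder $p-Tp$ is a sum of such products, and $\Lambda(Tp)=0$.
\end{proof}

Define
\begin{align*}
\eta&=\tfrac12\big(U(1,1)+U(2,0)\big)=\int x^2\,d\rho,\\
P(\theta)&=\sum_{k\ge0}e^{-\theta}\frac{\theta^k}{k!}\,\Lambda\Big(\Big(\frac{z+\bar z}2\Big)^k\Big)=\int\big(e^{-\theta x}-1+\theta x\big)\,d\rho .
\end{align*}
The sum and the integral can be exchanged because $(1-x)^k-1+kx\ge0$ on $[0,2]$. Thus $\eta$ is the cost of an edge with a random sign, and $P(\theta)$ is the cost of a vertex with $\Po(\theta)$ randomly signed half-edges. Part (b) of the next lemma is an interpolation bound in the manner of Franz and Leone \cite{FL}.

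\begin{lemma}\label{lem:pool}
For all $\theta,t>0$:
\begin{enumerate}
\item[\rm(a)] $\eta\le1/2$;
\item[\rm(b)] $u_\ER(t)\ge P(\theta)-\theta^2\eta/(2t)$;
\item[\rm(c)] $P(2\theta)-2P(\theta)=\int(1-e^{-\theta x})^2\,d\rho\le\sqrt{2\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add $M$ marked leaves to $N$, let $G'$ be the resulting graph, and call the neighbours of these leaves \emph{ports}. With probability $1-o(1)$ these are $M$ distinct unmarked vertices. On the complementary event, choose $M$ ports arbitrarily.

Suppose that we add $m$ new vertices, each joined to uniformly chosen ports by $\Po(\theta)$ edges, together with $\Po(\xi)$ edges between uniformly chosen ports. All new edges have independent uniform signs. We claim that, as $n\to\infty$ and then $M\to\infty$, the mean increase in $u$ tends to
\begin{equation}\label{eq:ports}
mP(\theta)+\xi\eta .
\end{equation}
The increase is at most the number of new edges, and with probability $1-O(1/M)$ no port is chosen twice. On that event the operation has the same effect on $u$ as gluing disjoint groups of marked leaves, with uniformly random signs, into single vertices. An edge between two ports corresponds to a group of size two. So (\ref{eq:ports}) follows from (\ref{eq:add}).

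Call two vertices of a signed graph \emph{linked} if the product of their spins is the same in all optimal configurations. This is an equivalence relation. A new edge raises $u$ by one if it is violated in every optimal configuration, and leaves $u$ unchanged otherwise. A randomly signed edge therefore has mean cost $1/2$ if its ends are linked, and zero if they are not. With (\ref{eq:ports}), this proves (a).

For (b), take $s\in[0,1]$, add $m$ new vertices to $G'$, and insert the following edges with independent uniform endpoints:
\begin{itemize}
\item $\Po(stm/2)$ positive edges between new vertices;
\item $\Po((1-s)\theta m)$ randomly signed edges between a new vertex and a port;
\item $\Po(s\theta^2m/(2t))$ randomly signed edges between ports.
\end{itemize}
Let $\beta_i$ and $\pi_i$ be the fractions of the new vertices and of the ports that lie in the $i$th linked class. Each class splits into two parts according to relative spin, and a positive edge costs one when both its ends lie in the same part. The mean cost of a further edge of the first kind is thus at least $\frac12\sum_i\beta_i^2$. For the other two kinds it equals $\frac12\sum_i\beta_i\pi_i$ and $\frac12\sum_i\pi_i^2$. Hence
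\[
\frac{d}{ds}\E u\ \ge\ m\,\E\sum_i\Big(\frac t4\beta_i^2-\frac\theta2\beta_i\pi_i+\frac{\theta^2}{4t}\pi_i^2\Big)=\frac m{4t}\,\E\sum_i(t\beta_i-\theta\pi_i)^2\ \ge\ 0 .
\]
At $s=1$ the new vertices form a separate multigraph $H_m$, which can be coupled with $G(m,t/m)$ so that they differ in $O(1)$ edges on average. Comparing $s=1$ with $s=0$ and using (\ref{eq:ports}) gives
\[
\E u(H_m)+\frac{m\theta^2\eta}{2t}\ge mP(\theta).
\]
Divide by $m$ and let $m\to\infty$.

The identity in (c) follows from the integral formula for $P$. For the inequality, add two vertices $v,v'$ to $G'$, each with $\Po(\theta)$ randomly signed edges to the ports. Let $Y_\pm$ be the least number of violated edges subject to $\sigma_v=\pm\sigma_{v'}$. By (\ref{eq:ports}), $\E Y_+-\E\min(Y_+,Y_-)$ tends to $P(2\theta)-2P(\theta)$. Given $G'$, the variables $Y_+$ and $Y_-$ have the same law. Each is a function of a Poisson process of total mass $2\theta$, and changes by at most one when a point is added. By the Poincar\'e inequality for Poisson processes, each has conditional variance at most $2\theta$. Therefore
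\[
\E Y_+-\E\min(Y_+,Y_-)=\tfrac12\E|Y_+-Y_-|\le\sqrt{2\theta}.\qedhere
\]
\end{proof}

From now on $\theta=d-\frac12$. This choice cancels the parity effect, which is carried by the part of $\rho$ near $z=-1$. The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:W}
For $d\ge5$ and $|z|\le1$, the function
\[
W(z)=e^{-\theta x}-\re z^d-\frac x2\re z^{d-1}+\frac d2y^2-\frac{x^2}{8d}
\]
satisfies
\[
W(z)\ge\frac{d-1}2\,x^2e^{-2dx}\,\mathbf 1_{\{x\le1\}}-\frac{2x^2}d .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Put
\[
\Gamma=P(\theta)-\frac{\theta^2\eta}{2d}-u_\reg(d).
\]
By Lemma~\ref{lem:pool}(b), $\MC_\reg(d)-\MC_\ER(d)=u_\ER(d)-u_\reg(d)\ge\Gamma$.

We have $U(1,1)=\eta+\Lambda(y^2)$ and $\theta^2/(2d)=\frac d2-\frac12+\frac1{8d}$. So Lemma~\ref{lem:cavity} gives
\[
\Gamma\ge P(\theta)-\Lambda(\re z^d)+\frac d2\Lambda(y^2)+\frac\eta2-\frac\eta{8d}.
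\]
Averaging the two identities in (\ref{eq:fixed}) gives $\eta=-\Lambda(x\re z^{d-1})$. We substitute this in the term $\eta/2$ and apply Lemma~\ref{lem:rep}. The first-order Taylor polynomials cancel, since $(1-\theta x)-(1-dx)-x/2=0$. Hence $\Gamma\ge\int W\,d\rho$, and Lemmas~\ref{lem:W} and~\ref{lem:pool}(a) yield
\begin{equation}\label{eq:Gamma}
\Gamma\ \ge\ \frac{d-1}2\int_{x\le1}x^2e^{-2dx}\,d\rho-\frac1d .
\end{equation}
In particular $\Gamma\ge-1/d$, which is the first assertion.

It remains to show that $\rho$ has enough mass where $x$ is of order $1/d$. The bound $\Gamma\ge-1/d$, and Lemma~\ref{lem:pool}(b) with parameters $\theta/2$ and $d/2$, give
\[
P(\theta)\ge u_\reg(d)+\frac{\theta^2\eta}{2d}-\frac1d,\qquad
2P(\theta/2)\le2u_\ER(d/2)+\frac{\theta^2\eta}{2d}.
\]
Subtracting, and using (\ref{eq:DMS}) for both models, we obtain
\[
\int\big(1-e^{-\theta x/2}\big)^2d\rho\ \ge\ \Big(\frac{\sqrt2-1}2\,\mathsf P_*-o(1)\Big)\sqrt d\ \ge\ 2c_0\sqrt d
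\]
for large $d$, where $c_0=\mathsf P_*/10$. Let $L=16/c_0^2$. Lemma~\ref{lem:pool}(c), with parameter $d/L$, shows that
\[
\rho\{x\ge L/d\}\le(1-e^{-1})^{-2}\sqrt{2d/L}\le c_0\sqrt d .
\]
Since $1-e^{-\theta x/2}\le\min(1,dx/2)$, the last two displays imply
\[
\int_{x<L/d}x^2\,d\rho\ \ge\ 4c_0\,d^{-3/2}.
\]
For large $d\ge L$, inserting this in (\ref{eq:Gamma}) gives $\Gamma\ge c_0e^{-2L}d^{-1/2}-1/d$. The theorem follows with $c=c_0e^{-2L}/2$.
\end{proof}

\section{Conditions for the Convex Order}\label{sec:cx}

Theorem~\ref{thm:main} reduces the statements in Example~\ref{ex:main} to comparisons between degree laws. These comparisons are classical; for (ii) see Whitt \cite{Whitt} and Yu \cite{Yu}. We include the short proofs.

\begin{lemma}\label{lem:cx}
Let $\mu$ and $\nu$ be laws on $\Z_+$ with mean $d$. Then $\nu\cx\mu$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\nu$ is supported on $\{\lfloor d\rfloor,\lceil d\rceil\}$;
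\item[\rm(ii)] $\nu$ is ultra log-concave and $\mu=\Po(d)$;
\item[\rm(iii)] $\nu=\Po(d)$ and $\mu$ is mixed Poisson.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(k)=(k-r)_+$. In case (i), $h$ is affine between $\lfloor d\rfloor$ and $\lceil d\rceil$, so its mean under $\nu$ is $h(d)$, and Jensen's inequality applies.

In case (ii) we may assume $\nu\ne\mu$. The ratio $\nu/\mu$ is log-concave, so the set where $\nu>\mu$ is an interval. This interval is bounded, because the means agree. Choose an affine function $l$ with $h\le l$ on the interval and $h\ge l$ elsewhere on $\Z_+$. Then $\gamma(r)=\sum_k(\mu(k)-\nu(k))(h(k)-l(k))$, and every term is nonnegative.

In case (iii), the mean of $h$ under $\Po(w)$ has second derivative $e^{-w}w^{r-1}/(r-1)!\ge0$ in $w$. Apply Jensen's inequality to the mixing distribution.
\end{proof}

The uniqueness claims in Example~\ref{ex:main} hold for $\lambda=\infty$ as well, because a Poisson law gives positive mass to~$1$.

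We end with the two cases that our arguments do not reach.

\begin{conjecture}
{\rm(a)} If $\nu\cx\mu$ and $\nu\ne\mu$, then $\Psi_\infty(\nu)<\Psi_\infty(\mu)$ even when $\mu(1)=\nu(1)=0$.

{\rm(b)} $\MC_\reg(d)>\MC_\ER(d)$ for every integer $d\ge2$.
\end{conjecture}

For (a), it would be enough to show that the pattern $(1,0,\dots,0,1)$ in the proof of Proposition~\ref{prop:convex} has probability bounded away from zero when there are no vertices of degree one. For (b), the constants obtained from (\ref{eq:Gamma}) are far too weak to treat small degrees.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Write $q=\re z=1-x$.

Suppose first that $0\le x\le1$. For $k\ge4$ the function $s^{k/2-1}$ is convex, so the trapezoid bound gives
\[
\re z^k-q^k\le|z|^k-q^k=\int_{q^2}^{q^2+y^2}\frac k2s^{k/2-1}\,ds\le\frac k2y^2\,\frac{1+q^{k-2}}2\le\frac k2y^2\Big(1-\frac x2\Big).
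\]
Using this for $k=d$ and $k=d-1$, we get
\[
(\re z^d-q^d)+\frac x2(\re z^{d-1}-q^{d-1})\le\frac d2y^2\Big(1-\frac x2\Big)\Big(1+\frac x2\Big)\le\frac d2y^2 .
\]
Put $w=(d-1)x^2/2$, so that $w\le dx$. Since $1-x\le e^{-x-x^2/2}$ and $1-x/2\le e^{-x/2}$,
\[
W+\frac{x^2}{8d}\ \ge\ e^{-\theta x}-(1-x)^{d-1}\Big(1-\frac x2\Big)\ \ge\ e^{-\theta x}(1-e^{-w})\ \ge\ we^{-\theta x-w}\ \ge\ we^{-2dx}.
\]

Now suppose that $x>1$, so that $q<0$. We have $z+x/2=(1+q)/2+iy$ and $0\le1+q=1-|q|\le1-|z|+|y|$. Therefore
\[
\Big|z^{d-1}\Big(z+\frac x2\Big)\Big|\le\frac12|z|^{d-1}(1-|z|)+\frac32|y|\le\frac1{2d}+\frac d2y^2+\frac9{8d}.
\]
It follows that $W\ge-13/(8d)-x^2/(8d)\ge-2x^2/d$.
\end{proof}

\end{document}
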